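\documentclass[10pt,a4paper,reqno]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=green!45!black]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
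\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\title{\Large Orthogonal complex structures with fixed flat metric:\\classification and harmonic spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify compact Hermitian manifolds with flat Levi--Civita connection in every dimension, a problem solved by Khan, Yang and Zheng in complex dimension three. Every orthogonal complex structure on a flat torus is a warped structure determined by a finite holomorphic map from an abelian variety to a variety of pure spinors. The proof shows that the defining unit spinor is harmonic for a twisted Dirac operator, and then compares the twisting connection with one of constant curvature. In each degree, the space of orthogonal complex structures is a quasi-projective set defined by quadratic equations in Dirac kernels, and the energy is an explicit function of the degree. We list all connected components in real dimensions six and eight, and decide which compact flat manifolds of these dimensions are Hermitian. The answer is not determined by the holonomy representation.
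\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}
A Hermitian manifold carries both a complex structure and a Riemannian metric. When the metric is prescribed, there remains at each point a compact family of complex structures for which it is Hermitian, and integrability is a nonlinear equation on a section of this family. We solve this equation for all flat metrics on compact manifolds. Parallel sections are solutions, and give the flat K\"ahler manifolds. From real dimension six onwards there are others.

To describe the pointwise geometry, let $V$ be a Euclidean space of dimension $2n$, and write
\[
 \Zcal(V)=\{J\in\operatorname{End}(V):J^2=-1,\ J^tJ=1\}.
\]
An orientation $o$ selects one of its two components, $\Zcal(V,o)\cong SO(2n)/U(n)$. Each $J$ determines a line of pure spinors. This embeds $\Zcal(V,o)$ in the projectivized half-spin representation as a complex manifold of dimension $n(n-1)/2$, cut out by quadrics. We always use this complex structure, and write $\Ocal(1)$ for the hyperplane bundle. For $n=2,3,4$ one obtains $\CP^1$, $\CP^3$ and the six-dimensional quadric.

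Throughout, $(M,g,o)$ is a compact connected oriented flat manifold of dimension $2n\geq4$, without boundary. We study the fixed-metric fibre
\[
 \Ccal(M,g,o)=\{J:\ J\text{ is an integrable $g$-orthogonal complex structure inducing }o\},
\]
with the $C^\infty$ topology and with no quotient by isometries. It depends only on the conformal class of $g$.

A Hermitian manifold has three classical connections, and for each of them one can ask for the compact flat examples. Boothby \cite{Boothby} answered this for the Chern connection, and Wang--Yang--Zheng \cite{WYZ} for the Bismut connection. For the Levi--Civita connection the problem is to determine $\Ccal(M,g,o)$. For $n=2$ every solution is parallel. Borisov--Salamon--Viaclovsky \cite{BSV} constructed non-parallel warped solutions on flat tori for every $n\geq3$. The underlying complex manifolds belong to a family going back to Blanchard, Calabi and Sommese, see \cite{Catanese}. Khan--Yang--Zheng \cite{KYZ} proved that there are no further solutions for $n=3$, and left the higher-dimensional problem open, see also the survey \cite{Zheng}. We know of no earlier classification for any $n\geq4$.

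Our approach comes from Pindiprolu's treatment of closed $G_2$-structures with fixed metric \cite{Pin}. There a structure is replaced by its unit defining spinor, which is harmonic, and the fibre is recovered from quadratic equations in the Dirac kernel. On certain torus bundles the kernel is then computed by showing that harmonic spinors are constant along the fibres. Two new difficulties appear for complex structures. The defining spinor takes values in a line bundle whose connection depends on the unknown structure, and no torus fibration is given in advance. Both are resolved by one integral identity.

\subsection{The fibre over a torus}
Let $T=V/\Lambda$ be a flat torus. A subspace $K\subset V$ is rational if it is spanned by $K\cap\Lambda$. In that case the orthogonal projection $p:V\to W=K^\perp$ sends $\Lambda$ to a lattice, and induces a torus bundle $p:T\to B=W/p(\Lambda)$.

\begin{mainresult}\label{main:A}
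Let $J$ be an orthogonal complex structure on $T$. There is a unique triple $(K,I,f)$, consisting of a rational subspace $K$, a constant orthogonal complex structure $I$ on $W=K^\perp$, and a finite holomorphic map $f:(B,I)\to\Zcal(K)$, such that
\begin{equation}\label{eq:warped}
 J_x=I\oplus f(p(x))\qquad\text{on }V=W\oplus K.
\end{equation}
In particular, $(B,I)$ is an abelian variety. Conversely, \eqref{eq:warped} is integrable for every such $K$ and $I$ and every holomorphic map $f$.
\end{mainresult}

The parallel structures are those with $K=V$. Formula \eqref{eq:warped} is the warped construction of \cite{BSV}, so the content of the theorem is that nothing else occurs, in any dimension. The splitting is a splitting of the universal cover. It need not come from a product decomposition of a finite cover of $T$, as Remark \ref{rem:nonsplit} shows.

The subspace $K$ and the structure $I$ can be read off from a characteristic class. The dual of the line of pure spinors of $J$ is a line bundle $L_J$ on $T$. We call the constant two-form $\beta_J$ representing $c_1(L_J)$ the degree of $J$. It is integral, meaning that $\beta_J(\Lambda,\Lambda)\subset\Z$. Any integral two-form has a normal form
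\begin{equation}\label{eq:normal}
 \beta=\sum_{a=1}^r\lambda_a\,e_a\wedge e_a',\qquad\lambda_a>0,
\end{equation}
with $e_1,e_1',\ldots,e_r,e_r'$ orthonormal, where vectors and covectors are identified by the metric. Put
\[
 K_\beta=\ker\beta,\qquad W_\beta=K_\beta^\perp,\qquad m=n-r,\qquad
 \|\beta\|=\sum_a\lambda_a,
\]
and define a complex structure on $W_\beta$ by $I_\beta e_a=e_a'$. This is the polar part of $\beta$, so it does not depend on the chosen frame. The subspace $K_\beta$ is rational, and $\beta$ is a polarization of the complex torus $B_\beta=(W_\beta/p(\Lambda),I_\beta)$. Write $\Ccal_\beta\subset\Ccal(T,g,o)$ for the structures of degree $\beta$, and $\av$ for the average over $T$.

\begin{mainresult}\label{main:B}
The fibre $\Ccal(T,g,o)$ is the disjoint union of the open and closed subsets $\Ccal_\beta$.
\begin{enumerate}
\item If $J\in\Ccal_\beta$, then $K=K_\beta$, $I=I_\beta$ and $\av|\nabla J|^2=32\pi\|\beta\|$.
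\item The set $\Ccal_\beta$ parametrizes the nowhere vanishing pure harmonic spinors, up to scale, of the Dirac operators twisted by connections of constant curvature $-2\pi i\beta$. It is homeomorphic to a Zariski open subset of a projective algebraic set defined by quadrics in a projective bundle over $\Pic^\beta(B_\beta)$.
\item If $r>m(m-1)/2$, then $\Ccal_\beta$ is empty. If $r\leq m-1$, then $\Ccal_{k\beta}$ is nonempty for all integers $k\geq2$.
\item Only finitely many components lie below any given energy, and the parallel structures form the only compact component.
\end{enumerate}
For $n\leq4$, Table \ref{tab:low} lists all components.
\end{mainresult}

Thus every flat torus of dimension at least six has infinitely many components of orthogonal complex structures. This differs from the closed $G_2$ fibre of \cite{Pin}, which is compact. For $n\geq5$ we do not list all degrees that occur. By Theorem \ref{main:A}, this is a question about morphisms from a given polarized abelian variety to a spinor variety.

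\subsection{The fibre over a compact flat manifold}
By Bieberbach's theorem \cite{Charlap}, $M=T/F$, where $T$ is a flat torus and the holonomy group $F$ is finite and acts freely on $T$ by isometries. Write $R_\gamma\in SO(V)$ for the linear part of $\gamma\in F$.

\begin{mainresult}\label{main:C}
The orthogonal complex structures on $M$ are exactly the structures \eqref{eq:warped} for which $K$ and $I$ are $F$-invariant and
\begin{equation}\label{eq:equiv}
 f(\gamma b)=R_\gamma f(b)R_\gamma^{-1}\qquad(\gamma\in F,\ b\in B).
\end{equation}
For $n\leq4$, their existence is equivalent to the algebraic condition of Theorem \ref{thm:existence}. There are two compact flat six-manifolds with isomorphic real holonomy representations such that one is Hermitian, while the other has no orthogonal complex structure for any flat metric.
\end{mainresult}

This is the classification of compact Hermitian manifolds with flat Levi--Civita connection. The last assertion has no K\"ahler analogue, since a parallel complex structure is just an invariant complex structure on the holonomy representation.

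Theorems \ref{main:A} and \ref{main:B} are proved in Section \ref{sec:torus}, where the main step is Theorem \ref{thm:split}. Theorem \ref{main:C} is proved in Section \ref{sec:quotient}.

\section{The fixed-metric fibre of a flat torus}\label{sec:torus}
\subsection{Pure spinors and harmonicity}
Let $S$ be the irreducible complex Clifford module of $V$, with $X\cdot Y+Y\cdot X=-2g(X,Y)$. Its Hermitian product is linear in the first argument, and real vectors act by skew-Hermitian maps. For $J\in\Zcal(V)$ put
\[
 V^{0,1}_J=\{X+iJX:X\in V\},\qquad
 \ell_J=\{s\in S:\xi\cdot s=0\text{ for all }\xi\in V^{0,1}_J\},\qquad
 \omega_J(X,Y)=g(JX,Y).
\]
We use the following classical facts \cite{Chevalley}, \cite[Chapter IV, \S9]{LM}. The space $\ell_J$ is a line, and its annihilator in $V\otimes\C$ is exactly $V^{0,1}_J$. Its nonzero elements are called pure. The map $J\mapsto\ell_J$ embeds $\Zcal(V,o)$ in $\PP(S^+)$, where $S^+$ is one of the half-spin modules. The image is an orbit of the complex spin group and is the common zero set of a family of quadrics.

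A unit spinor $v\in\ell_J$ satisfies $JX\cdot v=iX\cdot v$. Hence $\langle X\cdot Y\cdot v,v\rangle=-g(X,Y)-i\omega_J(X,Y)$, and for every real two-form $\eta$,
\begin{equation}\label{eq:pure}
 \langle\eta\cdot v,v\rangle=-i\langle\eta,\omega_J\rangle .
\end{equation}
Here the forms $e_j\wedge e_k$, $j<k$, of an orthonormal basis are orthonormal, and act as $e_j\cdot e_k$.

We trivialize the spinor bundle of $T$ by translations. Let $A$ be a unitary connection on a Hermitian line bundle $L$, with curvature $-i\rho_A$, so that $\rho_A/2\pi$ represents $c_1(L)$. The twisted Dirac operator $D_A=\sum_je_j\cdot\nabla^A_{e_j}$ on $S\otimes L$ satisfies the Schr\"odinger--Lichnerowicz formula
\begin{equation}\label{eq:SL}
 \av|D_As|^2=\av|\nabla^As|^2+\av\langle-i\rho_A\cdot s,s\rangle .
\end{equation}

Now let $J$ be an orthogonal almost complex structure on $T$. The lines $\ell_{J_x}$ form a subbundle of $T\times S$. Let $L_J$ be its dual, with the induced metric and connection. The inclusion of this subbundle is a section $u$ of $S\otimes L_J$ with $|u|=1$, which we call the defining spinor. Write $\nabla$, $D$ and $\rho$ for the corresponding connection, Dirac operator and curvature form. If $v$ is a local unit section of $\ell_J$ and $v^*$ is its dual, then
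\[
 u=v\otimes v^*,\qquad \nabla u=\bigl(dv-\langle dv,v\rangle v\bigr)\otimes v^*.
\]
The connection form of $L_J$ is $-\langle dv,v\rangle$. Taking its exterior derivative, we obtain
\begin{equation}\label{eq:rho}
 \langle\nabla_Xu,u\rangle=0,\qquad
 \rho(X,Y)=-2\operatorname{Im}\langle\nabla_Xu,\nabla_Yu\rangle .
\end{equation}
The degree is $\beta_J=\av(\rho)/2\pi$. It depends continuously on $J$ and lies in a lattice, so it is locally constant.

The first lemma is the standard twistor description of integrability, see \cite{BSV,LM}.

\begin{lemma}\label{lem:integrable}
The structure $J$ is integrable if and only if $\nabla_\xi u=0$ for all vectors $\xi$ of type $(0,1)$. Equivalently, the map $x\mapsto\ell_{J_x}$ from $(T,J)$ to $\PP(S)$ has complex-linear differential.
\end{lemma}
\begin{proof}
For local vector fields $\xi,\eta,\zeta$ of type $(0,1)$, consider $g(\partial_\xi\eta,\zeta)$, with $g$ extended complex-bilinearly. The bundle $T^{0,1}$ is its own orthogonal complement. Hence this expression is a tensor, it is skew in $\eta,\zeta$, and it is symmetric in $\xi,\eta$ exactly when $J$ is integrable. A tensor with both symmetries is zero. So $J$ is integrable exactly when $\partial_\xi\eta\in T^{0,1}$ for all $\xi,\eta$.

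Differentiating $\eta\cdot v=0$ gives $(\partial_\xi\eta)\cdot v=-\eta\cdot\partial_\xi v$. The left side vanishes exactly when $\partial_\xi\eta\in T^{0,1}$. The right side vanishes for all $\eta$ exactly when $\partial_\xi v\in\ell_J$. The last condition says that $\nabla_\xi u=0$, or that $\xi$ annihilates the affine coordinates of $[v]$.
\end{proof}

The next identity is the pointwise step in Lichnerowicz's proof that holomorphic maps minimize energy \cite{Lich}. We will apply it with several different complex structures on the source.

\begin{lemma}\label{lem:energy}
Let $x\in T$, let $J'\in\Zcal(V)$ have either orientation, and let $(X_a,J'X_a)_{a=1}^n$ be an orthonormal basis. At $x$,
\begin{equation}\label{eq:energy}
 \sum_{a=1}^n\bigl|\nabla_{X_a+iJ'X_a}u\bigr|^2=|\nabla u|^2-\langle\rho,\omega_{J'}\rangle .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:rho},
\[
 |\nabla_Xu+i\nabla_Yu|^2=|\nabla_Xu|^2+|\nabla_Yu|^2+2\operatorname{Im}\langle\nabla_Xu,\nabla_Yu\rangle
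 =|\nabla_Xu|^2+|\nabla_Yu|^2-\rho(X,Y).
\]
Sum this over the pairs $(X,Y)=(X_a,J'X_a)$.
\end{proof}

\begin{proposition}\label{prop:harmonic}
If $J$ is integrable, its defining spinor is harmonic: $Du=0$.
\end{proposition}
\begin{proof}
Take $J'=J_x$ in \eqref{eq:energy}. Lemma \ref{lem:integrable} gives $|\nabla u|^2=\langle\rho,\omega_J\rangle$ at every point. By \eqref{eq:pure}, $\langle-i\rho\cdot u,u\rangle=-\langle\rho,\omega_J\rangle$. The right side of \eqref{eq:SL} is therefore zero.
\end{proof}

This is a spinorial form of the known fact that a compact Hermitian manifold with flat Levi--Civita connection is balanced, see \cite{YZ}.

\subsection{Constant curvature and the splitting}
The operator $D$ still depends on $J$. We now compare it with an operator of constant curvature. The unit length of $u$ makes the error terms cancel exactly.

\begin{proposition}\label{prop:identity}
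If $J$ is integrable and has degree $\beta$, then
\begin{equation}\label{eq:identity}
 \av|\nabla u|^2=2\pi\av\langle\beta,\omega_J\rangle .
\end{equation}
\end{proposition}
\begin{proof}
Choose a real one-form $\alpha$ with $\rho+d\alpha=2\pi\beta$. The connection $\nabla^A=\nabla-i\alpha$ on $L_J$ has $\rho_A=2\pi\beta$. Proposition \ref{prop:harmonic} gives $D_Au=-i\alpha\cdot u$, and so $|D_Au|^2=|\alpha|^2$. Since $\nabla u$ is orthogonal to $u$, we also have $|\nabla^Au|^2=|\nabla u|^2+|\alpha|^2$. Equations \eqref{eq:SL} and \eqref{eq:pure} now read
\[
 \av|\alpha|^2=\av|\nabla u|^2+\av|\alpha|^2-2\pi\av\langle\beta,\omega_J\rangle. \qedhere
\]
\end{proof}

For $\beta$ as in \eqref{eq:normal} and any $J'\in\Zcal(V)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:calibration}
 \langle\beta,\omega_{J'}\rangle=\sum_{a=1}^r\lambda_a\,g(J'e_a,e_a')\leq\|\beta\|.
\end{equation}
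Equality holds exactly when $J'e_a=e_a'$ for all $a$, that is, when $J'=I_\beta\oplus J''$ with $J''\in\Zcal(K_\beta)$.

We also need the spinorial description of these structures. The operators $P_a=ie_a\cdot e_a'$ are commuting Hermitian involutions of $S$, and $P_as=s$ is equivalent to $(e_a+ie_a')\cdot s=0$. Let $S_\beta$ be their common $+1$ eigenspace. Multiplication by $e_a$ changes the sign of $P_a$ only, so all joint eigenspaces have dimension $2^m$. Multiplication by $K_\beta$ preserves $S_\beta$, which is therefore the irreducible Clifford module of $K_\beta$. A pure line $\ell_{J'}$ lies in $S_\beta$ exactly when $J'=I_\beta\oplus J''$, and it is then the pure line of $J''$. Thus $J''\mapsto I_\beta\oplus J''$ identifies $\Zcal(K_\beta)$ with $\Zcal(V)\cap\PP(S_\beta)$, compatibly with the complex structures and with $\Ocal(1)$. The same holds for any orthogonal splitting $V=W\oplus K$ with a given $I\in\Zcal(W)$.

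\begin{theorem}\label{thm:split}
Let $J$ be an integrable orthogonal complex structure on $T$, of degree $\beta$. Then
\[
 J_x=I_\beta\oplus f(p(x))
\]
for a holomorphic map $f:B_\beta\to\Zcal(K_\beta)$ with $c_1(f^*\Ocal(1))=\beta$. Moreover, $\av|\nabla u|^2=2\pi\|\beta\|$.
\end{theorem}
\begin{proof}
Fix any $J''\in\Zcal(K_\beta)$, and consider the constant structure $J'=I_\beta\oplus J''$. Since $\omega_{J'}$ is constant,
\[
 \av\langle\rho,\omega_{J'}\rangle=2\pi\langle\beta,\omega_{J'}\rangle=2\pi\|\beta\|.
\]
Average \eqref{eq:energy} for this $J'$, and substitute \eqref{eq:identity}. We obtain
\begin{equation}\label{eq:master}
 \av\sum_{a=1}^n\bigl|\nabla_{X_a+iJ'X_a}u\bigr|^2
 +2\pi\av\bigl(\|\beta\|-\langle\beta,\omega_J\rangle\bigr)=0 .
\end{equation}
Both integrands are nonnegative, the second by \eqref{eq:calibration}. Hence both vanish identically.

The vanishing of the second integrand is the equality case of \eqref{eq:calibration} at every point. It gives $J_x=I_\beta\oplus\widetilde f(x)$ for a smooth map $\widetilde f:T\to\Zcal(K_\beta)$. Together with \eqref{eq:identity}, it also gives the value of $\av|\nabla u|^2$.

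The vanishing of the first integrand gives $\nabla_{X+iJ'X}u=0$ for all $X\in V$. This holds for $J''$ and for $-J''$. Adding the two equations for $X\in K_\beta$, we find $\nabla_Xu=0$. Thus $\widetilde f$ is constant along the fibres of $p$, which are connected, and $\widetilde f=f\circ p$. For $X\in W_\beta$ the equation is $\nabla_{X+iI_\beta X}u=0$, which says that $f$ is holomorphic. Finally, $L_J=p^*f^*\Ocal(1)$, so the constant form representing $c_1(f^*\Ocal(1))$ is $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:A}]
In Theorem \ref{thm:split}, the class $\beta$ is a polarization of $B_\beta$. Hence $f^*\Ocal(1)$ is ample, $f$ contracts no curve, and $f$ is finite. This proves existence.

Conversely, define $J$ by \eqref{eq:warped} with $f$ holomorphic. The differential of $p$ intertwines $J$ and $I$, so $f\circ p$ has complex-linear differential, and $J$ is integrable by Lemma \ref{lem:integrable}. If $f$ is finite, then $f^*\Ocal(1)$ is ample, and its constant Chern form is nondegenerate on $W$. This form pulls back to $\beta_J$, so $K=\ker\beta_J$. Thus $K$ is determined by $J$, and then so are $I$ and $f$.
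\end{proof}

\begin{corollary}\label{cor:energy}
Every orthogonal almost complex structure of degree $\beta$ satisfies $\av|\nabla J|^2\geq32\pi\|\beta\|$, and equality holds for the integrable ones. Here endomorphisms carry the Hilbert--Schmidt norm.
\end{corollary}
\begin{proof}
Averaging \eqref{eq:energy} with $J'=I_\beta\oplus J''$ gives $\av|\nabla u|^2\geq2\pi\|\beta\|$, and Theorem \ref{thm:split} gives equality in the integrable case. It remains to check that $|\nabla J|^2=16|\nabla u|^2$. The two sides are defined by invariant metrics on $SO(2n)/U(n)$. These are proportional, because the isotropy representation is irreducible. To find the ratio, take orthonormal vectors $X_1,JX_1,X_2,JX_2$ and rotate at unit speed in the plane of $JX_1$ and $X_2$. The derivative of $J$ permutes these four vectors up to sign and vanishes on their complement, so it has squared norm $4$. The derivative of the unit spinor $v$ is $\pm\frac12JX_1\cdot X_2\cdot v$. It is orthogonal to $v$ by \eqref{eq:pure}, and has squared norm $1/4$.
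\end{proof}

The fibration $p$ also has a description that does not involve the metric.

\begin{corollary}
For $X=(T,J)$ as in \eqref{eq:warped}, the anticanonical bundle is $p^*f^*\Ocal(2)$. Hence $c_1(X)=2\beta_J$, and $p$ is the Stein factorization of the anticanonical map. If $J$ is not parallel, $X$ has Kodaira dimension $-\infty$.
\end{corollary}
\begin{proof}
Translations by $K$ preserve $J$. Their $(1,0)$-parts define a holomorphic surjection from the trivial bundle with fibre $K\otimes\C$ onto the vertical tangent bundle. Its kernel at $x$ is $K^{0,1}_{f(p(x))}$. So the vertical tangent bundle is the pullback of the universal quotient bundle of $\Zcal(K)$, whose determinant is $\Ocal(2)$. The tangent bundle of $B$ is trivial, which proves the formula. The other statements follow because $f^*\Ocal(2)$ is ample and globally generated, and $p$ has compact connected fibres.
\end{proof}

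\begin{remark}\label{rem:nonsplit}
The subspace $W$ need not be rational. Let $V=\C\oplus\R^4$, and let $\Lambda$ be generated by $\Z^4$, $(i,0)$ and $(1,w)$, where $w\in\R^4\setminus\mathbb Q^4$. Take $K=\R^4$, and let $f$ be the Weierstrass function of $\C/\Z[i]$, with values in a component of $\Zcal(\R^4)$. Then \eqref{eq:warped} is a complex structure on $T$, but $\Lambda\cap W$ has rank one. No finite cover of $T$ splits along $W\oplus K$.
\end{remark}

\subsection{The Dirac kernel and the quadratic constraints}
Since $f$ is finite, Theorem \ref{thm:split} shows that $\Ccal_\beta$ is empty unless
\begin{equation}\label{eq:bound}
 r\leq\dim_\C\Zcal(K_\beta)=m(m-1)/2 .
\end{equation}
We may therefore assume $m\geq2$. Put
\[
 S_\beta^+=S_\beta\cap S^+,\qquad \Zcal_\beta=\Zcal(V,o)\cap\PP(S_\beta^+).
\]
Then $S_\beta^+$ has dimension $2^{m-1}$, and $\Zcal_\beta$ is one component of $\Zcal(K_\beta)$. For a connection $A$ on $T$ with $\rho_A=2\pi\beta$, let $\Hcal_A$ be the kernel of $D_A$ on sections of $S^+\otimes L$.

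Let $\Pic^\beta(B_\beta)$ be the variety of holomorphic line bundles with first Chern class $\beta$. We use three standard facts \cite{BL}. Each such bundle $N$ has a Hermitian metric of constant curvature, unique up to scale. Its higher cohomology vanishes, and $\dim H^0(B_\beta,N)=\Pf(\beta)$, the Pfaffian of $\beta$ on $p(\Lambda)$. Finally, $N^k$ has no base points for $k\geq2$. For $\beta=0$ the base is a point and we set $\Pf(\beta)=1$.

\begin{proposition}\label{prop:kernel}
The space $\Hcal_A$ is zero unless $A$ is the pullback of the constant-curvature Chern connection of some $N\in\Pic^\beta(B_\beta)$. In that case $\Hcal_A=H^0(B_\beta,N)\otimes S_\beta^+$.
\end{proposition}
\begin{proof}
Since $[\nabla^A_{e_a},\nabla^A_{e_a'}]=-2\pi i\lambda_a$, integration by parts gives
\[
 \av|\nabla^A_{e_a+ie_a'}s|^2=\av\bigl(|\nabla^A_{e_a}s|^2+|\nabla^A_{e_a'}s|^2-2\pi\lambda_a|s|^2\bigr).
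\]
Also $-i\rho_A$ acts as $-2\pi\sum_a\lambda_aP_a$. For an orthonormal basis $(k_j)$ of $K_\beta$, formula \eqref{eq:SL} becomes
\[
 \av|D_As|^2=\sum_a\av|\nabla^A_{e_a+ie_a'}s|^2+\sum_j\av|\nabla^A_{k_j}s|^2
 +2\pi\sum_a\lambda_a\av\langle(1-P_a)s,s\rangle .
\]
All terms are nonnegative. Thus $s$ is harmonic exactly when it is holomorphic along $W_\beta$, parallel along $K_\beta$, and takes values in $S_\beta\otimes L$.

The curvature vanishes when a vector of $K_\beta$ is inserted. So the holonomy around the loop determined by an element of $K_\beta\cap\Lambda$ does not depend on the base point. If $s\neq0$, this holonomy is trivial, and $(L,A)$ descends to $B_\beta$. There its curvature has type $(1,1)$, so it is the Chern connection of some $N\in\Pic^\beta(B_\beta)$. The three conditions on $s$ now say that $s\in H^0(B_\beta,N)\otimes S_\beta^+$.
\end{proof}

By the vanishing of higher cohomology, the spaces $H^0(B_\beta,N)$ are the fibres of an algebraic vector bundle over $\Pic^\beta(B_\beta)$, the direct image of a Poincar\'e bundle. The projectivized kernels $\PP(\Hcal_A)$ therefore form a projective bundle $\PP_\beta$ over this variety. If $q$ is one of the quadrics defining $\Zcal(V,o)$, then $s\mapsto q(s)$ is a quadratic map from $\Hcal_A$ to $H^0(B_\beta,N^2)$. Define
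\[
 Y_\beta=\{(N,[s])\in\PP_\beta:q(s)=0\text{ for all }q\},\qquad
 Y_\beta^\circ=\{(N,[s])\in Y_\beta:s\text{ has no zero}\}.
\]
The first is a projective algebraic set. The second is Zariski open in it, because $B_\beta$ is projective.

\begin{theorem}\label{thm:model}
The map which sends $(N,[s])$ to the structure $J$ with $\ell_{J_x}=[s(p(x))]$ is a homeomorphism $Y_\beta^\circ\to\Ccal_\beta$. In particular, $\Ccal_\beta$ has finitely many connected components.
\end{theorem}
\begin{proof}
A point of $Y_\beta^\circ$ gives a holomorphic map $f=[s]:B_\beta\to\Zcal_\beta$ with $f^*\Ocal(1)\cong N$. Every holomorphic map with $c_1(f^*\Ocal(1))=\beta$ arises from exactly one point, namely $f^*\Ocal(1)$ with its tautological section. Theorems \ref{main:A} and \ref{thm:split} identify these maps with $\Ccal_\beta$. The resulting bijection is continuous for the $C^\infty$ topology, since evaluation is holomorphic on a neighbourhood of $Y_\beta^\circ\times B_\beta$ in $\PP_\beta\times B_\beta$.

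For the inverse, suppose that $f_j\to f$, with corresponding points $y_j,y\in Y_\beta^\circ$. As $Y_\beta$ is compact, it suffices to show that every subsequential limit $(N,[s])$ of the $y_j$ equals $y$. Wherever $s(b)\neq0$ we have $[s(b)]=\lim f_j(b)=f(b)$. So $s$ is a nonzero holomorphic section of the line subbundle $N\otimes f^*\Ocal(-1)$ of $N\otimes S_\beta^+$. This line bundle has zero first Chern class. On a complex torus, such a bundle has a nonzero section only if it is trivial. Hence $s$ has no zero, and $(N,[s])=y$. Finally, a quasi-projective set has finitely many components.
\end{proof}

\subsection{Components and the loss of compactness}
\begin{corollary}\label{cor:exist}
If $r\leq m-1$, then $\Ccal_{k\beta}\neq\varnothing$ for every integer $k\geq2$.
\end{corollary}
\begin{proof}
Choose $J''$ in the component of $\Zcal(K_\beta)$ different from $\Zcal_\beta$, and a unit spinor $v\in S_\beta$ in its pure line. Since $J''X\cdot v=iX\cdot v$, the set $K_\beta\cdot v$ is a complex subspace of $S_\beta^+$ of dimension $m$. Each nonzero element $X\cdot v$ is pure, its annihilator being the reflection of that of $v$ in $X^\perp$. So $\Zcal_\beta$ contains a linear $\CP^{m-1}$.

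Take $N\in\Pic^\beta(B_\beta)$. As $N^k$ has no base points and $m>r$, some $m$ sections of $N^k$ have no common zero. They define a map to this $\CP^{m-1}$ of degree $k\beta$.
\end{proof}

An integral form of rank two is uniquely $d\beta_0$, with $\beta_0$ primitive and $d\geq1$ an integer. In this case $B_\beta$ is an elliptic curve and $\Pf(\beta)=d$.

\begin{corollary}\label{cor:low}
For $n\leq4$, the nonempty sets $\Ccal_\beta$ are those in Table \ref{tab:low}, and each of them is a connected complex manifold.
\end{corollary}

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}cllc@{}}
\toprule
$n$ & Degree $\beta$ & $\Ccal_\beta$ & $\dim_\C$\\\midrule
$2$ & $0$ & $\CP^1$ & $1$\\
$3$ & $0$ & $\CP^3$ & $3$\\
$3$ & $d\beta_0$, rank two, $d\geq2$ & holomorphic maps $B_\beta\to\CP^1$ of degree $d$ & $2d$\\
$4$ & $0$ & a smooth quadric in $\CP^7$ & $6$\\
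$4$ & $d\beta_0$, rank two, $d\geq2$ & holomorphic maps $B_\beta\to\CP^3$ of degree $d$ & $4d$\\\bottomrule
\end{tabular}
\caption{The components of the fibre over a flat torus of dimension $2n\leq8$.}\label{tab:low}
\end{table}

\begin{proof}
For $\beta=0$ we have $\Ccal_0=\Zcal(V,o)$. Otherwise \eqref{eq:bound} forces $r=1$ and $m\in\{2,3\}$. For these $m$ every nonzero half-spinor is pure, so $Y_\beta=\PP_\beta$. This is a bundle with fibre $\CP^{2^{m-1}d-1}$ over an elliptic curve, and is irreducible of dimension $2^{m-1}d$. Its Zariski open subset $Y_\beta^\circ$ is therefore connected. It is nonempty for $d\geq2$ by Corollary \ref{cor:exist}, and empty for $d=1$, since a line bundle of degree one on an elliptic curve has a base point.
\end{proof}

\begin{proposition}\label{prop:noncompact}
If $\beta\neq0$, no connected component of $\Ccal_\beta$ is compact.
\end{proposition}
\begin{proof}
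Let $f:B_\beta\to\Zcal_\beta$ belong to the component, and let $J_0\in\Zcal(V,o)$ be one of its values. Clifford multiplication by $h=i\omega_{J_0}$ is Hermitian. Its largest eigenvalue is simple, with eigenline $\ell_{J_0}$. The maps $e^{th}$ lie in the complex spin group and preserve $S_\beta^+$. Thus $f_t=e^{th}\circ f$ is a path in the same component. As $t\to+\infty$, it converges pointwise to $J_0$ on the nonempty open set where $f$ is not orthogonal to $\ell_{J_0}$. A subsequential limit in $\Ccal_\beta$ would be constant on this open set, hence constant, and would have degree zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:B}]
The degree is locally constant, which gives the decomposition. The first assertion is Theorem \ref{thm:split} with Corollary \ref{cor:energy}. The second is Proposition \ref{prop:kernel} with Theorem \ref{thm:model}. The third is \eqref{eq:bound} with Corollary \ref{cor:exist}. For the fourth, only finitely many integral forms have $\|\beta\|$ below a given bound, and Theorem \ref{thm:model} and Proposition \ref{prop:noncompact} apply to each of them. The table is Corollary \ref{cor:low}.
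\end{proof}

\section{The fibre on compact flat manifolds}\label{sec:quotient}
\subsection{The equivariant classification}
Write $M=T/F$ as in the introduction. If $K$ is rational and $F$-invariant, the action of $F$ on $T$ descends to an affine action on $B$. The group $F$ also acts on $\Zcal(K)$ by conjugation. This action is holomorphic, because it is induced by linear maps of the spinor module.

\begin{theorem}\label{thm:quotient}
An orthogonal complex structure on $T$ descends to $M$ if and only if its triple $(K,I,f)$ has $K$ and $I$ invariant under $F$ and $f$ satisfying \eqref{eq:equiv}. The structures of a given degree that descend form a quasi-projective set.
\end{theorem}
\begin{proof}
The isometry $\gamma\in F$ sends the structure with triple $(K,I,f)$ to the structure with triple
\[
 \bigl(R_\gamma K,\ R_\gamma IR_\gamma^{-1},\ R_\gamma(f\circ\gamma^{-1})R_\gamma^{-1}\bigr).
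\]
The first assertion follows from uniqueness in Theorem \ref{main:A}. In a fixed degree $\beta$, the pair $(K,I)$ is fixed. If it is invariant, then for each $\gamma$ and $b$ equation \eqref{eq:equiv} is a Zariski closed condition on $Y_\beta^\circ$, since evaluation at a point is a morphism $Y_\beta^\circ\to\Zcal_\beta$.
\end{proof}

\subsection{Existence in dimensions six and eight}
Let $K\subset V$ be a rational $F$-invariant subspace of codimension two. Let $F_K\subset F$ be the normal subgroup acting trivially on the two-torus $B$. We call $K$ admissible if $F$ preserves the orientation of $K^\perp$ and preserves some connected component of the fixed set $\Zcal(K)^{F_K}$. In particular, this fixed set must be nonempty.

\begin{theorem}\label{thm:existence}
If $V$ has an $F$-invariant orthogonal complex structure or an admissible subspace, then $M$ has an orthogonal complex structure, inducing one of its two orientations. For $n\leq4$ the converse holds.
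\end{theorem}
\begin{proof}
An invariant element of $\Zcal(V)$ gives a parallel structure. Suppose that $K$ is admissible, and let $C$ be an invariant component of $\Zcal(K)^{F_K}$. Either element $I\in\Zcal(K^\perp)$ is $F$-invariant and makes $B$ an elliptic curve. We need an equivariant holomorphic map $B\to C$.

As a component of the fixed set of a finite group, $C$ is a smooth projective variety. A tangent vector at $J''\in C$ is an $F_K$-invariant endomorphism $[a,J'']$ with $a\in\mathfrak{so}(K)$. By averaging, we may take $a$ to be invariant. So the connected centralizer of $F_K$ in $SO(K)$ has open, and hence transitive, orbits on $C$. Its complexification is a connected linear algebraic group acting transitively on $C$. Thus $C$ is unirational, and in particular rationally connected.

The group $\overline F=F/F_K$ acts on $C$, and acts freely on a Zariski open subset $U$ of $B$. The projective morphism
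\[
 (B\times C)/\overline F\longrightarrow B/\overline F
\]
has general fibre $C$. By the theorem of Graber--Harris--Starr \cite{GHS}, a proper morphism from a complex variety to a smooth curve has a section if its general fibre is rationally connected. Over $U/\overline F$, such a section is an equivariant morphism $U\to C$. It extends to a morphism $f:B\to C$ because $B$ is a smooth curve, and the extension is equivariant by continuity. The structure \eqref{eq:warped} is then integrable and $F$-invariant.

Conversely, let $n\leq4$, and let $(K,I,f)$ be the triple of a structure on $M$. By \eqref{eq:bound}, either $K=V$ and the structure is parallel, or $K$ has codimension two. In the second case $F$ commutes with $I$, so it preserves the orientation of $K^\perp$. By \eqref{eq:equiv}, the connected set $f(B)$ is $F$-invariant and lies in $\Zcal(K)^{F_K}$. The component containing it is $F$-invariant.
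\end{proof}

The subgroup $F_K$ depends on the translational parts of the action, and not only on the linear parts. The following pair of examples shows that this matters, and completes the proof of Theorem \ref{main:C}.

\begin{proposition}\label{prop:examples}
Let $F=\Z_2\times\Z_2$, and let $V$ be the sum of three trivial real characters and the three nontrivial real characters of $F$. There are compact flat manifolds $M_1$ and $M_2$ with this holonomy representation such that $M_1$ has an orthogonal complex structure, while no flat metric on $M_2$ has one.
\end{proposition}
\begin{proof}
Let $E$ be a flat elliptic curve, and let $F$ act on $E$ by the translations of order two. Let its generators act on $\R^4/\Z^4$ by
\[
 \diag(1,1,-1,-1),\qquad\diag(1,-1,1,-1).
\]
The diagonal action on $E\times\R^4/\Z^4$ is free, and the quotient $M_1$ has the stated holonomy representation. For $K=\R^4$ the group $F_K$ is trivial, and $F$ preserves both components of $\Zcal(K)$. So $K$ is admissible, and Theorem \ref{thm:existence} applies.

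Let $M_2$ be the product of a three-torus with the Hantzsche--Wendt manifold, the orientable flat three-manifold with holonomy group $F$. Write $V=V_0\oplus V_1$, where $V_0$ is the invariant part and is tangent to the three-torus. Every flat metric on $M_2$ is affinely equivalent to a product metric \cite{Charlap}. The summands are orthogonal for every invariant inner product, and $F$ acts trivially on the torus $T/V_1$.

The nontrivial characters occur with multiplicity one. Hence no invariant subspace containing one of them has an invariant complex structure. In particular, $V$ has none. If $K$ were admissible, then $K^\perp$ would have an invariant complex structure, so $K^\perp\subset V_0$ and $K\supset V_1$. Then $B$ would be a quotient of $T/V_1$, giving $F_K=F$. But $\Zcal(K)^F$ is empty, because $K\supset V_1$. By Theorem \ref{thm:existence}, there is no orthogonal complex structure.
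\end{proof}

\begin{remark}
Both manifolds have $b_1=3$. So $M_1$ is a compact Hermitian manifold with flat Levi--Civita connection whose underlying smooth manifold has no K\"ahler structure. The manifold $M_2$ is parallelizable, and every metric on it has orthogonal almost complex structures. For its flat metrics, the obstruction comes entirely from integrability.
\end{remark}

\end{document}
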